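\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\nt}{\lfloor nt\rfloor}
\newcommand{\law}{\overset{\rm Law}{\longrightarrow}}

\begin{document}

\begin{center}
{\bf\Large Symmetric weighted variations of fractional Brownian motion: the optimal condition on the weight}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the symmetric weighted variations of odd order $2r-1\geq 3$ of a fractional Brownian motion with Hurst parameter $H<1/2$ converge in law in the Skorohod space if and only if the weight function is locally square integrable. The convergence was known for weights of class $C^{2r-1}$. Sufficiency follows from a weighted functional Breuer--Major theorem that assumes only square integrability of the weight and of the function of the increments. As applications, we find the limit of these variations for all $H\geq 1/2$, we prove the change-of-variable formula in law at the critical Hurst parameters under the optimal Sobolev condition, and we treat the fractional Brownian motion in Brownian time.
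\end{abstract}

\section{Introduction}

Consider a two-sided fractional Brownian motion (fBm) $X=(X_t)_{t\in\R}$ with Hurst parameter $H\in(0,1)$. Nualart and Zeineddine \cite{NZ} proved that, for $H<1/2$, the symmetric variations of order $2r-1$ of $X$ with a weight $f\in C^{2r-1}(\R)$ have a conditionally Gaussian limit. Our aim is to determine exactly the weights for which this holds.

For a real number $n\geq1$ and an integer $j\geq 0$, set
\[
\Delta_{j,n}X=X_{(j+1)/n}-X_{j/n},\qquad \xi_{j,n}=n^H\Delta_{j,n}X,\qquad \beta_{j,n}=\tfrac12\big(X_{j/n}+X_{(j+1)/n}\big).
\]
Limits in $n$ are taken along an arbitrary sequence tending to infinity, so dyadic partitions are included. A \emph{rule} is a finite signed measure $\nu$ on $I=[-\frac12,\frac12]$ with $\nu(I)=1$. It is \emph{symmetric} if it is invariant under $a\mapsto -a$. We write
\[
f^\nu_{j,n}=\int_I f(\beta_{j,n}+a\Delta_{j,n}X)\,\nu(da).
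\]
The rule $\delta_0$ gives the weight $f(\beta_{j,n})$ of \cite[Theorem 1.1]{NZ}, and $\frac12(\delta_{-1/2}+\delta_{1/2})$ gives the trapezoidal weight. Here is our main result.

\begin{theorem}\label{main}
Let $H<1/2$, let $r\geq2$ be an integer and let $\nu$ be a symmetric rule with finite support. For a Borel function $f:\R\to\R$, put
\begin{equation}\label{Phi}
\Phi_n(t)=n^{-1/2}\sum_{j=0}^{\nt-1}f^\nu_{j,n}\,\xi_{j,n}^{2r-1},\qquad t\geq0 .
\end{equation}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $f\in L^2_\loc(\R)$.
\item[(ii)] Almost surely $\int_0^tf(X_s)^2ds<\infty$ for all $t>0$, and, jointly with $X$,
\[
(\Phi_n(t))_{t\geq0}\law\Big(\sigma_r\int_0^tf(X_s)\,dW_s\Big)_{t\geq0}\quad\text{in }D([0,\infty)).
\]
Here $W$ is a standard Brownian motion independent of $X$, and
\[
\sigma_r^2=\sum_{j\in\Z}E\big[(X_1(X_{j+1}-X_j))^{2r-1}\big].
\]
\item[(iii)] For some $t>0$ and some sequence $n_k\to\infty$, the variables $\Phi_{n_k}(t)$ are tight.
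\end{itemize}
The implication (i) $\Rightarrow$ (ii) also holds in the degenerate case $r=1$, where $\sigma_1=0$.
\end{theorem}

The proof never differentiates $f$. We show that the best predictor of $\xi_{j,n}$, given $\beta_{j,n}$ and the past up to time $(j-d)/n$, is of order $d^{H-1}$. This makes the summands a mixingale whose coefficients depend on $f$ only through its $L^2$ norm. McLeish's maximal inequality \cite{McL} then allows us to approximate $f$, and the limit is identified with big and small blocks, as in \cite{CNW,NZ}. For the converse, we extract an independent noise from the sampled fBm and apply Esseen's concentration inequality \cite{Ess} conditionally.

\medskip
The direct implication holds in much greater generality. Let $\gamma$ be the law of a standard normal variable $N$, let $H_k$ be the $k$th Hermite polynomial, and let $\rho(j)=E[X_1(X_{j+1}-X_j)]$. Fix integers $q\geq2$ and $p\geq1$. We consider a function
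\begin{equation}\label{g}
g=c_1H_1+\sum_{k\geq q}c_kH_k\in L^2(\gamma)
\end{equation}
and a rule $\nu$ such that
\begin{equation}\label{mom}
E[g(N)N^l]\int_Ia^l\,\nu(da)=0\qquad\text{for }l=0,\dots,p-1 .
\end{equation}
Condition \eqref{mom} holds for every $p$ if $g$ is odd and $\nu$ is symmetric, or if $\nu=\delta_0$. If $c_1=0$, it holds for every rule with $p=q$. Define
\begin{equation}\label{S}
G_{j,n}=f^\nu_{j,n}\,g(\xi_{j,n})-c_1n^H\int_{X_{j/n}}^{X_{(j+1)/n}}f(x)\,dx,\qquad S_n(t)=n^{-1/2}\sum_{j=1}^{\nt-1}G_{j,n}.
\end{equation}
For $j\geq1$ the pair $(\beta_{j,n},\xi_{j,n})$ has a density, so $f^\nu_{j,n}$ is almost surely well defined for every rule and every $f\in L^1_\loc(\R)$. This is why the sum in \eqref{S} starts at $j=1$.

\begin{theorem}\label{general}
Assume \eqref{g}, \eqref{mom} and $\frac1{2p}<H<1-\frac1{2q}$. For every $f\in L^2_\loc(\R)$ we have, jointly with $X$,
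\[
(S_n(t))_{t\geq0}\law\Big(\sigma(g)\int_0^tf(X_s)\,dW_s\Big)_{t\geq0}\quad\text{in }D([0,\infty)),
\]
where $\sigma(g)^2=\sum_{k\geq q}k!\,c_k^2\sum_{j\in\Z}\rho(j)^k$ and $W$ is as in Theorem \ref{main}.
\end{theorem}

The earlier conditionally Gaussian limit theorems for such sums that we know of assume a regular weight when $H\neq1/2$. In \cite{NZ}, the hypothesis is $f\in C^{2r-1}$ for $\nu=\delta_0$, and $f\in C^M$ with $M>2r-2+\frac1{2H}$ for the trapezoidal rule. For the left-point rule $\delta_{-1/2}$ and $g=H_q$, Nourdin, Nualart and Tudor \cite{NNT} obtained the limit for smooth $f$ and $\frac1{2q}<H<1-\frac1{2q}$. Liu and Tindel \cite{LT} extended this, for $H<1/2$ and finite dimensional distributions, to functions $g$ with $\sum_kk!\,c_k^2k^{2(\ell-1)}<\infty$ and to weights controlled by $X$ up to order $\ell$, where $\ell>\frac1{2H}$. Their weights need not be functions of $X_t$, a generality that we do not pursue. For the left-point rule the behavior is different outside the above range of $H$ (see \cite{NNT,LT}), so the range in Theorem \ref{general} cannot be enlarged in general.

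For $f\equiv1$, functional convergence under the sole assumption $g\in L^2(\gamma)$ is a recent result of Mansanarez, Poly and Zheng \cite{MPZ}, whose proof also combines Gaussian prediction with martingales; see \cite{MZ,BH} for further results. Regularizing a function of the fBm by conditioning on the past is a standard idea in stochastic sewing \cite{Le}. Matsuda and Perkowski \cite{MP} use it for Riemann sums with irregular integrands; see also \cite{Yas} for such sums when $H>1/2$. For Brownian motion and $r=1$, the class $L^2_\loc$ goes back to F\"ollmer, Protter and Shiryaev \cite{FPS}.

\medskip
We give three applications. The first one covers the remaining values of $H$. Write $\mu_k=E[N^k]$.

\begin{prop}\label{large}
Let $r\geq1$ and $f\in L^2_\loc(\R)$, let $\nu$ be a symmetric rule with finite support, and define $\Phi_n$ by \eqref{Phi}. If $H=1/2$, then, in $D([0,\infty))$,
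\[
(\Phi_n(t))_{t\geq0}\law\Big(\mu_{2r}\int_0^{X_t}f(x)\,dx+\sqrt{\mu_{4r-2}-\mu_{2r}^2}\int_0^tf(X_s)\,dW_s\Big)_{t\geq0}.
\]
If $H>1/2$, then $n^{\frac12-H}\Phi_n(t)\to\mu_{2r}\int_0^{X_t}f(x)\,dx$ in probability, uniformly on compact sets.
\end{prop}

For $1/2<H<5/6$, the fluctuations of the compensated sums are given by Theorem \ref{general} with $q=3$. We do not study the fluctuations for $H\geq5/6$, where the normalization changes already for $f\equiv1$ and $r=2$.

The second application is the change-of-variable formula in law. Let $\nu_0$ be a symmetric probability measure on $I$ other than Lebesgue measure, and let $\ell\geq1$ be the smallest integer such that
\[
c(\nu_0):=\frac1{(2\ell)!}\Big(\int_Ia^{2\ell}\,\nu_0(da)-\int_Ia^{2\ell}\,da\Big)\neq0 .
\]

\begin{theorem}\label{ito}
Let $H=\frac1{4\ell+2}$, and let $\phi\in C^{2\ell}(\R)$ be such that $\phi^{(2\ell)}$ is locally absolutely continuous. The Riemann sums $\Sigma_n(t)=\sum_{j=0}^{\nt-1}(\phi')^{\nu_0}_{j,n}\,\Delta_{j,n}X$ converge in law in $D([0,\infty))$ if and only if $\phi^{(2\ell+1)}\in L^2_\loc(\R)$. In that case the convergence holds jointly with $X$, and the limit is
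\[
\Big(\phi(X_t)-\phi(0)+c(\nu_0)\,\sigma_{\ell+1}\int_0^t\phi^{(2\ell+1)}(X_s)\,dW_s\Big)_{t\geq0}.
\]
\end{theorem}

This formula was established in \cite{NRS} for the trapezoidal rule ($H=1/6$) and smooth $\phi$. Binotto, Nourdin and Nualart \cite{BNN} proved it for general $\nu_0$ and $\phi\in C^{20\ell+5}$ with growth conditions. Harnett, Jaramillo and Nualart \cite{HJN} lowered the requirement to $\phi\in C^{8\ell+2}$, for a larger class of Gaussian processes.

The third application removes the smoothness assumption from \cite[Theorem 1.3]{NZ}. Let $Y$ be a Brownian motion independent of $X$, and let $Z_t=X_{Y_t}$ be the fBm in Brownian time. Put $T_{0,m}=0$, and let $T_{k+1,m}$ be the first time after $T_{k,m}$ at which $|Y-Y_{T_{k,m}}|=2^{-m/2}$. For $u\geq0$, set $\mathcal I(\pm u)=\int_0^uf(X_{\pm s})\,dW^\pm_s$, where $W^+$ and $W^-$ are independent Brownian motions, independent of $(X,Y)$.

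\begin{theorem}\label{bt}
Let $H<1/2$, $r\geq1$ and $f\in L^2_\loc(\R)$. As $m\to\infty$, the processes
\[
2^{-m/4}\sum_{k=0}^{\lfloor2^mt\rfloor-1}\frac{f(Z_{T_{k,m}})+f(Z_{T_{k+1,m}})}2\,\big(2^{mH/2}(Z_{T_{k+1,m}}-Z_{T_{k,m}})\big)^{2r-1},\qquad t\geq0,
\]
converge in law in $D([0,\infty))$ to $(\sigma_r\mathcal I(Y_t))_{t\geq0}$.
\end{theorem}

Section 2 contains the Gaussian estimates and the maximal inequality. Theorem \ref{general} is proved in Section 3 and Theorem \ref{main} in Section 4. Section 5 is devoted to the applications.

\section{Elements of Gaussian analysis}

We recall a few classical facts; see \cite{NP} for background. We write $\|\cdot\|_2$ for the norm of $L^2(\Omega)$. The letters $c$ and $C$ denote positive constants that do not depend on $n$ or on the time indices $i,j$.

We may assume that $X$ is given by the Mandelbrot--Van Ness representation
\[
X_t=\kappa\int_\R\big((t-s)_+^{H-\frac12}-(-s)_+^{H-\frac12}\big)\,dB_s,
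\]
where $B$ is a two-sided Brownian motion, $\kappa>0$ depends on $H$, and $x_+^{H-1/2}=0$ for $x\leq0$. Let $\F_t$ be generated by the increments of $B$ on $(-\infty,t]$. For $0\leq s\leq t$, the variable $X_s$ is $\F_s$-measurable and
\begin{equation}\label{innov}
X_t-E[X_t|\F_s]=\kappa\int_s^t(t-u)^{H-\frac12}dB_u,\qquad\Var(X_t|\F_s)=\frac{\kappa^2}{2H}(t-s)^{2H}.
\end{equation}
The process $(n^HX_{t/n})$ and the filtration $(\F_{t/n})$ are obtained in the same way from the Brownian motion $(n^{1/2}B_{t/n})$. Estimates for $n=1$ therefore transfer to all $n$ by scaling.

The polynomials $H_k(x)=(-1)^ke^{x^2/2}\frac{d^k}{dx^k}e^{-x^2/2}$, $k\geq0$, form an orthogonal basis of $L^2(\gamma)$, with $E[H_k(N)^2]=k!$. We use two forms of Mehler's formula: for $0\leq\theta\leq1$ and $x\in\R$,
\begin{equation}\label{mehler}
E\big[H_k(\theta x+\sqrt{1-\theta^2}N)\big]=\theta^kH_k(x),\qquad\sum_{k\geq0}\frac{H_k(x)^2}{4^k\,k!}=\frac4{\sqrt{15}}\,e^{x^2/5}.
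\end{equation}

Suppose that $q\geq2$ and $H<1-\frac1{2q}$, so that $\sum_j|\rho(j)|^q<\infty$. Let $g$ be a polynomial of the form \eqref{g} with $c_1=0$. Put $V_n^+(t)=n^{-1/2}\sum_{j=0}^{\nt-1}g(\xi_{j,n})$, and define $V_n^-$ in the same way from the fBm $(X_{-t})_{t\geq0}$. Then
\begin{equation}\label{BM}
(X,V_n^+,V_n^-)\law(X,\sigma(g)W^+,\sigma(g)W^-)\quad\text{in }C(\R)\times D([0,\infty))^2,
\end{equation}
where $W^\pm$ are Brownian motions and $X,W^+,W^-$ are independent. Indeed, each chaotic component of $V_n^\pm(t)$ is asymptotically normal by the Breuer--Major theorem, and it is orthogonal to the first chaos. The covariance between components of $V_n^+(t)$ and $V_n^-(s)$ is at most $Cn^{-1}\sum_{0\leq j\leq nt}\sum_{l>j}|\rho(l)|^q$ in absolute value, which tends to zero. The Peccati--Tudor theorem then gives the finite dimensional convergence (see \cite[Chapters 6 and 7]{NP} for both theorems). Tightness follows from hypercontractivity, which yields $E|V^\pm_n(t)-V^\pm_n(s)|^4\leq Cn^{-2}(\nt-\lfloor ns\rfloor)^2$.

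\subsection{Preliminary results}

In the next two lemmas, $H\in(0,1)$ is arbitrary, $n=1$, and we write $\beta_j,\xi_j$ for $\beta_{j,1},\xi_{j,1}$. We fix integers $0\leq i<j$ and put $d=j-i$ and $\G=\F_i\vee\sigma(\beta_j)$. Set
\[
\bar\beta=E[\beta_j|\F_i],\quad v=\|\beta_j-\bar\beta\|_2,\quad\chi=(\beta_j-\bar\beta)/v,\quad\eta=E[\xi_j|\F_i],\quad u=E[\xi_j\chi].
\]
The variable $\chi$ is standard normal and independent of $\F_i$, and $E[\xi_j|\G]=\eta+u\chi$. Let
\[
\theta=\|E[\xi_j|\G]\|_2=(\|\eta\|_2^2+u^2)^{1/2}.
\]

\begin{lemma}\label{pred}
We have $v\geq cd^H$, $\ 0<\theta\leq Cd^{H-1}$ and $\Var(\beta_j|\xi_j)\geq cj^{2H}$.
\end{lemma}

\begin{proof}
The kernels in \eqref{innov} are positive, so $v^2\geq\frac14\Var(X_j|\F_i)=cd^{2H}$. Next,
\[
\|\eta\|_2^2=\kappa^2\int_d^\infty\big((s+1)^{H-\frac12}-s^{H-\frac12}\big)^2ds\leq Cd^{2H-2}.
\]
Since $2\xi_j(\beta_j-X_i)=(X_{j+1}-X_i)^2-(X_j-X_i)^2$, we have
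\[
0<E[\xi_j(\beta_j-X_i)]=\tfrac12\big((d+1)^{2H}-d^{2H}\big)\leq Cd^{2H-1}.
\]
As $\beta_j-X_i$ is $\G$-measurable, this shows that $\theta>0$. It also gives
\[
|u|v=\big|E[(\xi_j-\eta)(\beta_j-X_i)]\big|\leq Cd^{2H-1}+\|\eta\|_2(d+1)^H\leq Cd^{2H-1},
\]
so that $|u|\leq Cd^{H-1}$ and $\theta\leq Cd^{H-1}$. Finally, $\beta_j=X_j+\xi_j/2$. Computing the determinant of the covariance matrix of $(X_j,\xi_j)$ in two ways, we get
\[
\Var(\beta_j|\xi_j)=\Var(X_j|\xi_j)=j^{2H}\Var(\xi_j|X_j)\geq j^{2H}\Var(X_{j+1}|\F_j)=cj^{2H}.\qedhere
\]
\end{proof}

For a function $F(x,y)$, we denote by $\|F\|$ its norm in $L^2(dx\otimes\gamma(dy))$.

\begin{lemma}\label{key}
Let $\|F\|<\infty$, let $q,k,l\geq0$ be integers and let $h$ belong to the Sobolev space $W^{l,2}(\R)$. The following bounds hold, with $C$ depending only on $H,q,k,l$.
\begin{itemize}
\item[(a)] $\|F(\beta_j,\xi_j)\|_2\leq Cj^{-H/2}\|F\|$.
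\item[(b)] If $F(x,\cdot)$ is orthogonal to $H_0,\dots,H_{q-1}$ for almost every $x$, then
\[
\|E[F(\beta_j,\xi_j)|\F_i]\|_2\leq Cj^{-H/2}d^{-q(1-H)}\|F\|.
\]
\item[(c)] $\|E[h^{(l)}(\beta_j)H_k(\xi_j)|\F_i]\|_2\leq Cj^{-H/2}d^{-k(1-H)-lH}\|h\|_{L^2(\R)}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{pred}, the conditional density of $\beta_j$ given $\xi_j$ is at most $Cj^{-H}$. This proves (a).

For the other two bounds we need the following inequality. If $\zeta$ is standard normal and jointly Gaussian with $\beta_j$, then, for every Borel function $\varphi\geq0$,
\begin{equation}\label{aux}
E\big[\varphi(\beta_j)e^{\zeta^2/5}\big]\leq Cj^{-H}\int_\R\varphi(x)\,dx .
\end{equation}
To see this, let $s=\|\beta_j\|_2\geq cj^H$ and write $\zeta=\tau\beta_j/s+\zeta'$, where $|\tau|\leq1$ and $\zeta'$ is independent of $\beta_j$ with variance at most one. Then $\zeta^2\leq2\beta_j^2/s^2+2\zeta'^2$ and $E[e^{2\zeta'^2/5}]\leq\sqrt5$. The density of $\beta_j$ multiplied by $e^{2x^2/(5s^2)}$ is at most $1/s$, and \eqref{aux} follows.

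From now on, let $\zeta=(\eta+u\chi)/\theta$. The variable $\xi_j-\theta\zeta$ is independent of $\G$, so \eqref{mehler} gives
\begin{equation}\label{condH}
E[H_k(\xi_j)|\G]=\theta^kH_k(\zeta).
\end{equation}

(b) It suffices to prove the bound with $(2\theta)^q$ in place of $d^{-q(1-H)}$. If $\theta>1/2$, it follows from (a). If $\theta\leq1/2$, expand $F(x,y)=\sum_{k\geq q}f_k(x)H_k(y)$. By (a), the series evaluated at $(\beta_j,\xi_j)$ converges in $L^2(\Omega)$. By \eqref{condH}, the Cauchy--Schwarz inequality and \eqref{mehler},
\[
\big|E[F(\beta_j,\xi_j)|\G]\big|^2\leq\sum_{k\geq q}k!f_k(\beta_j)^2\ \sum_{k\geq q}\frac{\theta^{2k}H_k(\zeta)^2}{k!}\leq2(2\theta)^{2q}e^{\zeta^2/5}\sum_{k\geq q}k!f_k(\beta_j)^2 .
\]
We conclude by \eqref{aux}, since $\int\sum_kk!f_k(x)^2dx=\|F\|^2$ and $\F_i\subset\G$.

(c) By (a) and density, we may assume that $h\in C_c^\infty(\R)$. Using \eqref{condH} and integrating by parts $l$ times, we obtain
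\begin{align*}
E[h^{(l)}(\beta_j)H_k(\xi_j)|\F_i]&=\theta^k\int_\R h^{(l)}(\bar\beta+vz)\,H_k\Big(\frac{\eta+uz}\theta\Big)\gamma(dz)\\
&=\theta^kv^{-l}E[h(\beta_j)Q(\zeta,\chi)|\F_i],
\end{align*}
where $Q(x,z)=\sum_{m=0}^l\binom lm(-u/\theta)^mH_k^{(m)}(x)H_{l-m}(z)$. Since $|u|\leq\theta$, we have $Q(x,z)^2\leq C(e^{x^2/5}+e^{z^2/5})$. Now apply \eqref{aux} to both $\zeta$ and $\chi$, and use Lemma \ref{pred}.
\end{proof}

Fix $T>0$ and $\alpha>0$. For a given $n$, write $E_i=E[\,\cdot\,|\F_{i/n}]$ and $w_j=(n/j)^{H/2}$. Note that $\sum_{1\leq j\leq nT}w_j^2\leq Cn$. We say that a family $(G_j)_{1\leq j\leq nT}$ is \emph{of type $(\varepsilon,A)$} if each $G_j$ is $\F_{(j+1)/n}$-measurable and
\[
\|G_j\|_2\leq\varepsilon w_j,\qquad\|E_iG_j\|_2\leq Aw_j(j-i)^{-\alpha}\quad\text{for }0\leq i<j .
\]
The next lemma is a form of McLeish's inequality \cite{McL}. We include the proof because we need the dependence on $\varepsilon$.

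\begin{lemma}\label{max}
If $(G_j)$ is of type $(\varepsilon,A)$ with $0\leq\varepsilon\leq A$, then
\begin{equation}\label{maxineq}
n^{-1/2}\Big\|\max_{k\leq nT}\Big|\sum_{j=1}^kG_j\Big|\Big\|_2\leq C\sum_{l\geq0:\ 2^l\leq nT+1}2^{l/2}\min(\varepsilon,A2^{-l\alpha}),
\end{equation}
where $C$ depends only on $H,T,\alpha$. If $\alpha>1/2$, the right-hand side is at most $C\varepsilon^{1-\frac1{2\alpha}}A^{\frac1{2\alpha}}$.
\end{lemma}

\begin{proof}
Let $\psi(d)=\min(\varepsilon,3^\alpha Ad^{-\alpha})$. The hypotheses give $\|E_{j+2-d}G_j\|_2\leq w_j\psi(d)$ for $1\leq d\leq j+2$. Put $D_{j,d}=E_{j+2-d}G_j-E_{j+1-d}G_j$ for $1\leq d\leq j+1$, and $D_{j,d}=0$ for $d>j+1$. Then
\[
G_j=E_0G_j+\sum_{d\geq1}D_{j,d},\qquad\sum_{d\geq2^l}\|D_{j,d}\|_2^2\leq w_j^2\psi(2^l)^2,
\]
where the inequality holds by orthogonality. For fixed $d$, the $D_{j,d}$ are martingale differences in $j$. The inequalities of Doob and Cauchy--Schwarz give
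\[
\sum_{2^l\leq d<2^{l+1}}\Big\|\max_{k\leq nT}\Big|\sum_{j=1}^kD_{j,d}\Big|\Big\|_2\leq2\cdot2^{l/2}\Big(\sum_{j\leq nT}\sum_{d\geq2^l}\|D_{j,d}\|_2^2\Big)^{1/2}\leq C\sqrt n\,2^{l/2}\psi(2^l).
\]
By Cauchy--Schwarz again, the sum of $\|E_0G_j\|_2$ over $2^l\leq j<2^{l+1}$, $j\leq nT$, obeys the same bound. Summing over $l$ yields \eqref{maxineq}. For the last assertion, split the sum at $2^l=(A/\varepsilon)^{1/\alpha}$.
\end{proof}

\section{Proof of Theorem \ref{general}}

Fix $T>0$ and set
\begin{equation}\label{alpha}
\alpha=\min\{pH,\ q(1-H),\ 1\}.
\end{equation}
The assumption on $H$ says precisely that $\alpha>1/2$. In Steps 1 to 5 we replace $S_n$ by simpler processes, with errors that are small in probability, uniformly on $[0,T]$ and for all large $n$. Such replacements are justified by \cite[Theorem 3.2]{Bil}.

\subsubsection*{Step 1: Reduction to $f\in L^2(\R)$}

On the event $\{\sup_{t\leq T}|X_t|\leq L\}$, where $t$ ranges over $[0,T]$, replacing $f$ by $f\one_{[-L,L]}$ changes neither $S_n$ nor the proposed limit on $[0,T]$. The probability of this event tends to one as $L\to\infty$, so we assume that $f\in L^2(\R)$. The density of $X_s$ is at most $s^{-H}$, and hence
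\begin{equation}\label{occ}
E\int_0^Tf(X_s)^2ds\leq C\|f\|_{L^2(\R)}^2 .
\end{equation}
In particular, the stochastic integral in the statement is well defined for every $f\in L^2_\loc(\R)$.

\subsubsection*{Step 2: The basic estimate}

We claim that, for every $H\in(0,1)$, under \eqref{g} and \eqref{mom} and with $\alpha$ given by \eqref{alpha},
\begin{equation}\label{basic}
(G_{j,n})_{j}\text{ is of type }(A,A)\text{ with }A=C\|f\|_{L^2(\R)}\|g\|_{L^2(\gamma)},
\end{equation}
where $C$ depends only on $H,p,q,\nu$.

Put $f_n(x)=f(n^{-H}x)$, so that $\|f_n\|_{L^2(\R)}=n^{H/2}\|f\|_{L^2(\R)}$. Then $G_{j,n}=F_n(n^H\beta_{j,n},\xi_{j,n})$, where
\[
F_n(x,y)=g(y)\int_If_n(x+ay)\,\nu(da)-c_1y\int_If_n(x+ay)\,da .
\]
The Fourier transform of $F_n$ in $x$ is $\widehat{f_n}(\lambda)\,\mathfrak m(\lambda,y)$, with
\[
\mathfrak m(\lambda,y)=g(y)\int_Ie^{\ii\lambda ay}\,\nu(da)-c_1y\int_Ie^{\ii\lambda ay}\,da .
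\]
Writing $\bar g=g-c_1H_1$, we have
\begin{equation}\label{mult}
\mathfrak m(0,y)=\bar g(y),\qquad|\partial_\lambda^l\mathfrak m(\lambda,y)|\leq C|y|^l\big(|g(y)|+|c_1y|\big)\quad(l\geq0).
\end{equation}
In particular, $\|F_n\|\leq C\|f_n\|_{L^2(\R)}\|g\|_{L^2(\gamma)}$.

For $0\leq k<q$, let $\mathfrak m_k(\lambda)=E[\mathfrak m(\lambda,N)H_k(N)]/k!$. By \eqref{mult}, $\mathfrak m_k$ is smooth, its derivatives of order $0,\dots,p$ are bounded by $C\|g\|_{L^2(\gamma)}$, and $\mathfrak m_k(0)=0$. The second term of $\mathfrak m$ is odd in $y$ and does not contribute to $\mathfrak m_0$. Hence, by \eqref{mom},
\[
\mathfrak m_0^{(l)}(0)=\ii^lE[g(N)N^l]\int_Ia^l\,\nu(da)=0\qquad(0\leq l<p).
\]
Set $l_0=p$ and $l_k=1$ for $1\leq k<q$. Taylor's formula gives
\[
|\mathfrak m_k(\lambda)|\leq C\|g\|_{L^2(\gamma)}\min(1,|\lambda|^{l_k}).
\]
Thus $\widehat{h_k}(\lambda)=(\ii\lambda)^{-l_k}\mathfrak m_k(\lambda)\widehat{f_n}(\lambda)$ defines a function $h_k\in W^{l_k,2}(\R)$ with $\|h_k\|_{L^2(\R)}\leq C\|f_n\|_{L^2(\R)}\|g\|_{L^2(\gamma)}$, and $h_k^{(l_k)}(x)$ is the $k$th Hermite coefficient of $F_n(x,\cdot)$. Therefore
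\[
F_n(x,y)=\sum_{k=0}^{q-1}h_k^{(l_k)}(x)H_k(y)+\widetilde F_n(x,y),
\]
where $\widetilde F_n(x,\cdot)$ is orthogonal to $H_0,\dots,H_{q-1}$ and $\|\widetilde F_n\|\leq\|F_n\|$.

We now apply Lemma \ref{key} to the rescaled fBm. Part (a) bounds $\|G_{j,n}\|_2$. For the conditional expectations, part (b) gives the decay exponent $q(1-H)$ for $\widetilde F_n$. Part (c) gives the exponent $pH$ for $k=0$, and $k(1-H)+H\geq1$ for $1\leq k<q$. This proves \eqref{basic}.

\subsubsection*{Step 3: Reduction to $\nu=\delta_0$ and $c_1=0$}

By Lemma \ref{key}(a) and (b), the family $f(\beta_{j,n})\bar g(\xi_{j,n})$ also satisfies \eqref{basic}. By Plancherel's theorem,
\[
n^{-H}\|F_n-f_n\otimes\bar g\|^2=C\iint|\widehat f(\lambda)|^2\,|\mathfrak m(n^{-H}\lambda,y)-\mathfrak m(0,y)|^2\,d\lambda\,\gamma(dy),
\]
and this tends to zero by \eqref{mult} and dominated convergence. In view of Lemma \ref{key}(a), the differences $G_{j,n}-f(\beta_{j,n})\bar g(\xi_{j,n})$ are of type $(\varepsilon_n,C)$ with $\varepsilon_n\to0$. Lemma \ref{max} shows that $\|\sup_{0\leq t\leq T}|S_n(t)-\Theta_n(f,\bar g;t)|\|_2\to0$, where
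\[
\Theta_n(f,\bar g;t)=n^{-1/2}\sum_{j=1}^{\nt-1}f(\beta_{j,n})\,\bar g(\xi_{j,n}).
\]
From now on we assume that $g=\bar g$ and we study $\Theta_n(f,g;\cdot)$.

\subsubsection*{Step 4: Reduction to smooth $f$ and polynomial $g$}

The process $\Theta_n$ is bilinear in $(f,g)$, and Lemma \ref{max} gives
\[
\sup_{n\geq1}\Big\|\sup_{0\leq t\leq T}|\Theta_n(f,g;t)|\Big\|_2\leq C\|f\|_{L^2(\R)}\|g\|_{L^2(\gamma)} .
\]
Approximate $f$ in $L^2(\R)$ by functions of $C_c^\infty(\R)$, and $g$ by the partial sums of its Hermite expansion. The corresponding limit processes converge uniformly on $[0,T]$ in $L^2(\Omega)$, by \eqref{occ}, Doob's inequality and $\sum_j|\rho(j)|^q<\infty$. So we may assume that $f\in C_c^\infty(\R)$ and that $g$ is a polynomial. Constants may now depend on $f$ and $g$.

\subsubsection*{Step 5: Freezing the weight on big blocks}

Let $m\geq1$ be an integer and let $n\geq m$. Put $k(j)=\lfloor mj/n\rfloor$ and $i(j)=\lceil nk(j)/m\rceil$. Then $i(j)\leq j$, and $X_{k(j)/m}$ is $\F_{i(j)/n}$-measurable. For $1\leq j\leq nT$, let
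\[
D_j=\big(f(\beta_{j,n})-f(X_{k(j)/m})\big)g(\xi_{j,n}),\qquad D_j'=D_j-E_{i(j)}D_j .
\]
In this step the constants do not depend on $m$. Since $f$ is Lipschitz and $w_j\geq T^{-H/2}$, we have $\|D_j'\|_2\leq\|D_j\|_2\leq Cm^{-H}w_j$. By \eqref{condH} and Lemma \ref{pred}, $\|E_ig(\xi_{j,n})\|_2\leq C(j-i)^{-q(1-H)}$. Together with Lemma \ref{key}(b) and the boundedness of $f$, this gives
\[
\|E_iD_j\|_2\leq Cw_j(1+j-i)^{-\alpha}\qquad\text{for }i(j)\leq i\leq j .
\]
Moreover, $E_iD_j'=0$ for $i\leq i(j)$, and $\|E_iD_j'\|_2\leq\|E_iD_j\|_2$ for $i>i(j)$. Hence $(D_j')$ is of type $(Cm^{-H},C)$.

For the subtracted terms, note that $d=1+j-i(j)$ is at most $2j$ and takes each value at most $mT+1$ times. Therefore
\[
n^{-1/2}\sum_{1\leq j\leq nT}\|E_{i(j)}D_j\|_2\leq Cm\,n^{\frac{H-1}2}\sum_{1\leq d\leq nT+1}d^{-\alpha-\frac H2}.
\]
For fixed $m$ this tends to zero as $n\to\infty$, because $H<1$ and $\alpha>1/2$. Let
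\[
\Theta_{n,m}(t)=n^{-1/2}\sum_{j=1}^{\nt-1}f(X_{k(j)/m})\,g(\xi_{j,n}).
\]
Applying Lemma \ref{max} to $(D_j')$, we obtain
\begin{equation}\label{freeze}
\limsup_{n\to\infty}\Big\|\sup_{0\leq t\leq T}|\Theta_n(f,g;t)-\Theta_{n,m}(t)|\Big\|_2\leq Cm^{-H(1-\frac1{2\alpha})}.
\end{equation}

\subsubsection*{Step 6: Identification of the limit}

Fix $m$. The process $\Theta_{n,m}(t)$ differs from
\[
\sum_{k\geq0}f(X_{k/m})\Big(V_n^+\big(t\wedge\tfrac{k+1}m\big)-V_n^+\big(t\wedge\tfrac km\big)\Big)
\]
only through the summands with index $j=\lfloor nk/m\rfloor$ for some $k$. On $[0,T]$ their number is bounded in $n$, and each is $O(n^{-1/2})$ in $L^2(\Omega)$. By \eqref{BM} and the continuous mapping theorem, $\Theta_{n,m}$ converges in law, jointly with $X$, to $\sigma(g)\int_0^\cdot f(X_{\lfloor ms\rfloor/m})\,dW_s$. As $m\to\infty$, this process tends to $\sigma(g)\int_0^\cdot f(X_s)\,dW_s$, uniformly on $[0,T]$ in $L^2(\Omega)$. In view of \eqref{freeze}, the theorem is proved. \qed

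\begin{remark}\label{two}\rm
Let $S_n^-$ be defined by \eqref{S} from the fBm $(X_{-t})_{t\geq0}$. The approximation errors above depend only on the law of $(X_t)_{t\geq0}$, so the same bounds hold for $S_n^-$. Using the whole of \eqref{BM} in Step 6, we see that $(X,S_n,S_n^-)$ converges in law to
\[
\Big(X,\ \sigma(g)\int_0^\cdot f(X_s)\,dW_s^+,\ \sigma(g)\int_0^\cdot f(X_{-s})\,dW_s^-\Big).
\]
\end{remark}

\section{Proof of Theorem \ref{main}}

Clearly (ii) implies (iii). We prove the two other implications.

\subsection{Sufficiency of local square integrability}

Let $r\geq1$, $g(y)=y^{2r-1}$ and $f\in L^2_\loc(\R)$. For the moment $H\in(0,1)$ is arbitrary. Then \eqref{g} holds with $q=3$ and $c_1=\mu_{2r}$, and \eqref{mom} holds for every $p$.

The weight $f^\nu_{0,n}$ is a fixed linear combination of variables $f(aX_{1/n})$ with $a\in[0,1]$. For $a>0$ we have $E[(f^2\one_{[-1,1]})(aX_{1/n})]\leq Cn^H$, and $X_{1/n}\to0$. Hence $n^{-H/2}f^\nu_{0,n}\xi_{0,n}^{2r-1}$ is bounded in probability. The integrals in \eqref{S} telescope, and $x\mapsto\int_0^xf$ is continuous. It follows that
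\begin{equation}\label{PhiS}
\Phi_n(t)=S_n(t)+n^{H-\frac12}\Big(\mu_{2r}\int_0^{X_t}f(x)\,dx+e_n(t)\Big),
\end{equation}
where $e_n\to0$ in probability, uniformly on compact sets.

If $H<1/2$, the last term of \eqref{PhiS} vanishes in the limit. Moreover $\sum_{j\in\Z}\rho(j)=0$, so the first chaos does not contribute to $\sigma_r^2$, and $\sigma(g)=\sigma_r$. Theorem \ref{general} with $p>\frac1{2H}$ now shows that (i) implies (ii).

\subsection{Necessity of local square integrability}

The summand $j=0$ of $\Phi_n$ is a function of $X_{1/n}$. Thus (iii) $\Rightarrow$ (i) follows from the next proposition, applied to $g(y)=y^{2r-1}$ with $r\geq2$.

\begin{prop}\label{nec}
Let $H\in(0,1)$, let $\nu$ be a rule, and let $g\in L^2(\gamma)$ be not almost everywhere equal to an affine function. Let $f:\R\to\R$ be a Borel function that is not in $L^2_\loc(\R)$. Assume that $\nu$ has finite support or that $f\in L^1_\loc(\R)$. Fix $t>0$, and let $R_n$ be any real Borel function of $(X_{1/n},X_{\nt/n})$. Then, for every $K>0$,
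\begin{equation}\label{necineq}
\limsup_{n\to\infty}P\Big(\Big|R_n+n^{-1/2}\sum_{j=1}^{\nt-1}f^\nu_{j,n}\,g(\xi_{j,n})\Big|\leq K\Big)\leq P\Big(\int_0^tf(X_s)^2ds<\infty\Big)<1 .
\end{equation}
\end{prop}

We use Esseen's inequality (\cite{Ess}; see also \cite[Chapter 2]{Pet}). If $U_j$ are finitely many independent random variables and $U_j'$ is an independent copy of $U_j$, then, with an absolute constant $C$ and for all $L>0$,
\begin{equation}\label{esseen}
\sup_{x\in\R}P\Big(\Big|\sum_jU_j-x\Big|\leq L\Big)\leq CL\Big(\sum_jE\big[(U_j-U_j')^2\wedge L^2\big]\Big)^{-1/2}.
\end{equation}
In the proof, $J=\nt$, and $\pi_n$ denotes the probability on the left-hand side of \eqref{necineq}.

\subsubsection*{Step 1: Extracting an independent noise}

By the spectral representation of the fBm, for real $a_1,\dots,a_J$,
\[
\Var\Big(\sum_{j=1}^Ja_jX_j\Big)=c\int_\R\Big|\sum_{j=1}^Ja_j(e^{\ii j\lambda}-1)\Big|^2\frac{d\lambda}{|\lambda|^{1+2H}}\geq b^2\sum_{j=1}^Ja_j^2,
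\]
where $b>0$ depends only on $H$. The inequality follows by restricting the integral to $[-\pi,\pi]$ and using Parseval's identity. On an enlarged probability space we can therefore write, for each $n$,
\[
n^HX_{j/n}=\widetilde X_j+bN_j,\qquad1\leq j\leq J,
\]
where $\widetilde X$ is a centered Gaussian vector and the $N_j$ are independent standard normal variables, independent of $\widetilde X$. Let $(N_j')$ be a copy of $(N_j)$, independent of everything else.

Let $\J$ be the set of even integers in $[2,J-1]$, and let $\mathcal C$ be the $\sigma$-field generated by $\widetilde X$ and $(N_j)_{j\notin\J}$. For $j\in\J$, put
\[
U_j=f^\nu_{j-1,n}\,g(\xi_{j-1,n})+f^\nu_{j,n}\,g(\xi_{j,n}).
\]
This is a function of $N_j$ and of $\mathcal C$-measurable variables. Let $U_j'$ be obtained from it by replacing $N_j$ with $N_j'$. The variable on the left-hand side of \eqref{necineq} is $n^{-1/2}\sum_{j\in\J}U_j$ plus a $\mathcal C$-measurable term. Fix $M>0$ and apply \eqref{esseen} conditionally on $\mathcal C$, with $L=K\sqrt n$. For $n\geq M/K^2$ we get
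\begin{equation}\label{pin}
\pi_n\leq E\big[1\wedge CK\Lambda_n^{-1/2}\big],\qquad\Lambda_n=\frac1n\sum_{j\in\J}E\big[(U_j-U_j')^2\wedge M\,\big|\,\mathcal C\big].
\end{equation}
The pairs $(U_j,U_j')$ are independent given $\mathcal C$. Hence removing the conditional expectations from $\Lambda_n$ produces an error of order $n^{-1/2}$ in $L^2(\Omega)$.

\subsubsection*{Step 2: Factoring out the weight}

For $j\in\J$, put $\omega_j=b(N_j'-N_j)$ and
\[
\Gamma_j=g(\xi_{j-1,n})+g(\xi_{j,n})-g(\xi_{j-1,n}+\omega_j)-g(\xi_{j,n}-\omega_j).
\]
We claim that, for each $\tau>0$,
\begin{equation}\label{factor}
U_j-U_j'-f(X_{(j-1)/n})\Gamma_j\to0\quad\text{in probability, uniformly over }j\in\J,\ j\geq\tau n .
\end{equation}
Replacing $N_j$ with $N_j'$ preserves the law of $(X_{(j-1)/n},X_{j/n},X_{(j+1)/n})$ and leaves the first coordinate unchanged. Also, the law of $g(\xi_{l,n})$ is fixed. So it suffices to show that $f^\nu_{l,n}-f(X_{(j-1)/n})\to0$ in the same sense, for $l\in\{j-1,j\}$.

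This is clear if $f$ is continuous. In general, for large $n$, the Gaussian variables $\beta_{l,n}+a\Delta_{l,n}X$, $a\in I$, and $X_{(j-1)/n}$ have densities bounded by a constant that depends only on $\tau$ and $H$. They all lie in $[-L,L]$ on the event $\{\sup_{0\leq s\leq t}|X_s|\leq L\}$, whose probability is close to one for large $L$. It is therefore enough to approximate $f$ on $[-L,L]$ by continuous functions: in measure if $\nu$ has finite support, and in $L^1$ if $f\in L^1_\loc(\R)$. This proves \eqref{factor}.

The function $x\mapsto x^2\wedge M$ is bounded and Lipschitz, and the indices $j<\tau n$ contribute at most $M\tau$ to $\Lambda_n$. Moreover, $(xy)\wedge M\geq(x\wedge M)(y\wedge1)$ for $x,y\geq0$. Setting $h=f^2\wedge M$ and $A_j=\Gamma_j^2\wedge1$, we conclude that
\begin{equation}\label{Lam}
\Lambda_n\geq\frac1n\sum_{j\in\J}h(X_{(j-1)/n})A_j-o_P(1),
\end{equation}
where $o_P(1)$ tends to zero in probability.

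\subsubsection*{Step 3: A law of large numbers}

We have $E[\xi_{l,n}\omega_j]=b^2(\one_{\{l=j\}}-\one_{\{l=j-1\}})$. Thus the Gaussian vectors $(\xi_{j-1,n},\xi_{j,n},\omega_j)$, $j\in\J$, have a common law that does not depend on $n$. This law is nondegenerate, because $|\rho(1)|<1$ and $N_j'$ is independent of the other variables. The cross-covariances of the vectors with indices $j$ and $l$ depend only on $j-l$ and tend to zero as $|j-l|\to\infty$. Their joint law then tends in total variation to the product law, so $\operatorname{Cov}(A_j,A_l)\to0$.

The constant $c_0=E[A_j]$ is positive. Otherwise $g(x+z)-g(x)=g(y)-g(y-z)$ for almost all $(x,y,z)$. The distribution $g'$ would be invariant under almost all translations, hence constant, and $g$ would be affine.

By the decay of the covariances, $n^{-1}\sum_{j\in\J,\,j\leq ns}A_j\to c_0s/2$ in $L^2(\Omega)$ for $0\leq s\leq t$. For every continuous function $\varphi$, the uniform continuity of $s\mapsto\varphi(X_s)$ on $[0,t]$ then gives
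\[
\frac1n\sum_{j\in\J}\varphi(X_{(j-1)/n})A_j\to\frac{c_0}2\int_0^t\varphi(X_s)\,ds\quad\text{in probability}.
\]
Both sides have $L^1(\Omega)$ norm at most $C\|\varphi\|_{L^1(\R)}$. So the convergence extends to $\varphi\in L^1(\R)$ by density, and to $\varphi=h$ by localization. From \eqref{pin} and \eqref{Lam} we get
\[
\limsup_{n\to\infty}\pi_n\leq E\Big[1\wedge CK\Big(\frac{c_0}2\int_0^t\big(f(X_s)^2\wedge M\big)\,ds\Big)^{-1/2}\Big].
\]
Letting $M\to\infty$ proves the first inequality in \eqref{necineq}.

\subsubsection*{Step 4: The integral diverges with positive probability}

Choose $L$ with $\int_{-L}^Lf(x)^2dx=\infty$. Put $h_M=(f^2\wedge M)\one_{[-L,L]}$ and $O_M=\int_0^th_M(X_s)\,ds$. The densities of $X_s$, $t/2\leq s\leq t$, are bounded below on $[-L,L]$, so $E[O_M]\geq c\|h_M\|_{L^1(\R)}$. Conditioning on $\F_s$ and using \eqref{innov}, we have
\[
E[O_M^2]\leq C\|h_M\|_{L^1(\R)}^2\iint_{0<s<u<t}s^{-H}(u-s)^{-H}\,ds\,du\leq C\|h_M\|_{L^1(\R)}^2 .
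\]
By the Paley--Zygmund inequality, $P(O_M\geq\frac c2\|h_M\|_{L^1(\R)})$ is bounded below by a positive constant independent of $M$. Since $\|h_M\|_{L^1(\R)}\to\infty$, the integral $\int_0^tf(X_s)^2ds$ is infinite with positive probability. This completes the proofs of Proposition \ref{nec} and Theorem \ref{main}. \qed

\section{Applications}

\subsection{Odd-power variations for $H\geq1/2$}

\begin{proof}[Proof of Proposition \ref{large}]
We use \eqref{PhiS}. If $H=1/2$, then $\rho(j)=0$ for $j\neq0$, so $\sigma(g)^2=\mu_{4r-2}-\mu_{2r}^2$, and the result follows from Theorem \ref{general}.

Let $H>1/2$. By localization we may assume that $f\in L^2(\R)$. With $p=2$ and $q=3$, the exponent \eqref{alpha} is larger than $1-H$. Hence \eqref{basic} also holds with some exponent $\alpha'\in(1-H,1/2)$. By \eqref{maxineq},
\[
n^{\frac12-H}\Big\|\sup_{0\leq t\leq T}|S_n(t)|\Big\|_2\leq Cn^{1-H-\alpha'}\to0,
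\]
and \eqref{PhiS} gives the result.
\end{proof}

\subsection{The change-of-variable formula in law}

\begin{proof}[Proof of Theorem \ref{ito}]
The signed measure $\vartheta(dx)=\nu_0(dx)-dx$ on $I$ annihilates the polynomials of degree less than $2\ell$. Taylor's formula with integral remainder gives, for $u\in W^{2\ell,1}(I)$,
\[
\int_Iu\,d\vartheta=\int_Iu^{(2\ell)}(a)\mathcal K(a)\,da,
\]
with the Peano kernel
\[
\mathcal K(a)=\int_I\frac{(x-a)_+^{2\ell-1}}{(2\ell-1)!}\,\vartheta(dx)=\int_I\frac{|x-a|^{2\ell-1}}{2(2\ell-1)!}\,\vartheta(dx).
\]
This kernel is bounded and even, and the choice $u(a)=a^{2\ell}$ shows that $\int_I\mathcal K=c(\nu_0)$. So $\nu(da)=c(\nu_0)^{-1}\mathcal K(a)\,da$ is a symmetric rule.

Put $f=\phi^{(2\ell+1)}$ and take $u(a)=\phi'(\beta_{j,n}+a\Delta_{j,n}X)\,\Delta_{j,n}X$. Summing over $j\geq1$ and using $(2\ell+1)H=1/2$, we get, for $t\geq1/n$,
\[
\Sigma_n(t)=(\phi')^{\nu_0}_{0,n}X_{1/n}+\phi(X_{\nt/n})-\phi(X_{1/n})+c(\nu_0)\,n^{-1/2}\sum_{j=1}^{\nt-1}f^\nu_{j,n}\,\xi_{j,n}^{2\ell+1}.
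\]
The sum of the first three terms is a function of $(X_{1/n},X_{\nt/n})$, and it tends to $\phi(X_t)-\phi(0)$ uniformly on compact sets. If $f\in L^2_\loc(\R)$, we apply Theorem \ref{general} with $g(y)=y^{2\ell+1}$. The integrals in \eqref{S} telescope to a term of order $n^{H-1/2}$, which is negligible, and we obtain the stated limit. If $f\notin L^2_\loc(\R)$, then $\Sigma_n(t)$ is not tight for any $t>0$, by Proposition \ref{nec}. Hence $\Sigma_n$ does not converge in law.
\end{proof}

\subsection{Fractional Brownian motion in Brownian time}

\begin{proof}[Proof of Theorem \ref{bt}]
We follow the reduction of \cite[Section 4.2]{NZ}, which rests on an identity of Khoshnevisan and Lewis \cite{KL}. Put $n=2^{m/2}$, and let $\Psi_n^\pm$ be the process \eqref{Phi} for the trapezoidal rule and the fBm $(X_{\pm t})_{t\geq0}$. The sequence $(Y_{T_{k,m}})_{k\geq0}$ is a simple symmetric random walk on $n^{-1}\Z$. A step of this walk and the reverse step contribute opposite amounts to the sum in the theorem. Hence, with $Y^{(m)}_t=Y_{T_{\lfloor2^mt\rfloor,m}}$, the process in the statement equals
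\begin{equation}\label{comp}
\Psi_n^+\big(Y^{(m)}_t\vee0\big)+\Psi_n^-\big((-Y^{(m)}_t)\vee0\big).
\end{equation}
By Remark \ref{two} and \eqref{PhiS}, $(\Psi_n^+,\Psi_n^-)$ converges in law to $(\sigma_r\mathcal I(u),\sigma_r\mathcal I(-u))_{u\geq0}$. The process $Y^{(m)}$ is independent of this pair and converges in law to $Y$, by Donsker's theorem. All the limits are continuous. By Skorohod's representation theorem we may therefore assume that the three processes converge almost surely, uniformly on compact sets. Then \eqref{comp} converges to $\sigma_r\mathcal I(Y_t)$ uniformly on compact sets.
\end{proof}

\end{document}
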